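\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A short proof of decorrelation estimates]{A short proof of decorrelation estimates\\ for a 1D tight binding model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Trinh's decorrelation estimate for the eigenvalues of a 1D tight binding model near two distinct positive energies. The proof rests on a change of variables and one $2\times2$ determinant. It uses neither localization nor the Wegner and Minami estimates, and it removes the sub-polynomial factor from the bound.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

We study the random operator on $l^2(\mathbb Z)$ given by
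\begin{equation}\label{eq:model}
(H_\omega\varphi)(n)=\omega_n\big(\varphi(n)-\varphi(n+1)\big)-\omega_{n-1}\big(\varphi(n-1)-\varphi(n)\big).
\end{equation}
The bond weights $\omega_n$ are i.i.d.\ with a bounded density $\rho$. Except in Section~\ref{S:lower}, they take their values in an interval $[\alpha_0,\beta_0]\subset(0,\infty)$.

For a finite interval $\Lambda\subset\mathbb Z$, let $H_\omega(\Lambda)$ be the restriction of $H_\omega$ with periodic boundary conditions. Thus sites are counted modulo $|\Lambda|$, and
\begin{equation}\label{eq:rankone}
H_\omega(\Lambda)=\sum_{n\in\Lambda}\omega_n\,|\delta_n-\delta_{n+1}\rangle\langle\delta_n-\delta_{n+1}|.
\end{equation}
We write $E_1\leqslant\dots\leqslant E_{|\Lambda|}$ for its eigenvalues and $\mathcal N_\Lambda(J)$ for the number of them in a set $J$. We put $\Lambda_l=[-l,l]\cap\mathbb Z$.

Near a positive energy in the localized regime at which the density of states is positive, the rescaled eigenvalues converge to a Poisson process \cite{Miao}. For the 1D Anderson model, Klopp \cite{Klopp} showed that the Poisson processes attached to distinct energies are independent, by means of a decorrelation estimate. Trinh proved the corresponding estimate for \eqref{eq:model}.

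\begin{theorem}[{cf.\ \cite[Theorem 1.2]{Trinh}}]\label{T:dec}
Fix positive energies $E\neq E'$, together with $\alpha\in(0,1)$, $\beta\in(1/2,1)$ and $c>0$. There is $C>0$ such that
\begin{equation}\label{eq:dec}
\mathbb P\left(
\begin{matrix}
\sigma(H_\omega(\Lambda_l))\cap\big(E+L^{-1}(-1,1)\big)\neq\emptyset\\
\sigma(H_\omega(\Lambda_l))\cap\big(E'+L^{-1}(-1,1)\big)\neq\emptyset
\end{matrix}
\right)\leqslant C\,(l/L)^2e^{(\log L)^\beta}
\end{equation}
whenever $L$ is large and $cL^\alpha\leqslant l\leqslant L^\alpha/c$.
\end{theorem}

In \cite{Trinh} the two energies are also required to lie in the localized regime. There, \eqref{eq:dec} is combined with localization to show that the local level statistics at any finite number of distinct energies are asymptotically independent \cite[Theorems 1.3 and 5.1]{Trinh}. That deduction is unchanged, and we do not repeat it.

We obtain Theorem~\ref{T:dec} from the following stronger bound, in which no relation between the volume and the lengths of the intervals is needed.

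\begin{theorem}\label{T:main}
There is an absolute constant $p$ with the following property. Let $K\geqslant2$, and suppose that $\rho$ is supported in $[1/K,K]$ with $\|\rho\|_\infty\leqslant K$. Let $J,J'\subset[1/K,K]$ be intervals of positive length with $\dist(J,J')\geqslant1/K$. Then, for $|\Lambda|\geqslant12$,
\begin{equation}\label{eq:main}
\mathbb E\big[\mathcal N_\Lambda(J)\,\mathcal N_\Lambda(J')\big]\leqslant K^p\,|\Lambda|^2\,|J|\,|J'|.
\end{equation}
\end{theorem}

The proof in \cite{Trinh} follows the scheme of \cite{Klopp}. Localization and the Wegner estimate reduce the problem to a box of length about $\log L$. If the gradients in $\omega$ of the two eigenvalues are far from collinear, one uses the Minami estimate, a bound on Hessians and a quantitative inverse function argument. If they are nearly collinear, one partitions the sites according to a sign and shows that each partition imposes many constraints on $\omega$. In \cite{Trinh} this last step requires a reduction of sixteen sign patterns to four, and then four $10\times10$ determinants. Shirley \cite{Sh1,Sh2,Sh3} extended the scheme to other 1D models. Hislop, Krishna and Shirley \cite{HKS} simplified parts of it and treated perturbations of higher rank at well separated energies. All these works use localization.

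From \cite{Klopp,Trinh} we keep the idea of comparing the two gradients through relative signs. From \cite{Trinh} we also take the identity \eqref{eq:euler} and the idea of reading constraints on $\omega$ from a local determinant. Our other source is the multiparameter spectral averaging of Aizenman and Warzel \cite{AW}. For random potentials, it bounds the probability of finding eigenvalues in prescribed intervals, provided that the squared eigenvectors are sufficiently different. Whether this typically holds for overlapping eigenvectors is left open in \cite{AW}.

The new step is Lemma~\ref{L:main}. It bounds the difference of two squared solutions from below on any four consecutive sites, with a constant that depends on only two of the $\omega_n$ and has a finite negative moment. This constant can be carried through the spectral averaging. There is then no need for a reduction to small boxes, or for a separate treatment of nearly collinear gradients.

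\medskip
\noindent\textbf{Notation.} We write $A\lesssim B$ if $A\leqslant K^qB$ for some absolute constant $q$. Since $K\geqslant2$, this absorbs numerical factors. We abbreviate $\partial/\partial\omega_n$ to $\partial_n$. All vectors are real.

\section{Preliminaries}\label{S:pre}

The spectrum of $H_\omega(\Lambda)$ is simple for $\omega$ in an open set of full Lebesgue measure. Indeed, the discriminant of the characteristic polynomial is a polynomial in $\omega$. It is non-zero when the last weight is $0$ and the others are $1$, because the matrix is then tridiagonal with non-zero entries next to the diagonal.

On this open set each $E_j$ is smooth. If $\varphi_j$ is a normalized eigenvector, first order perturbation theory and \eqref{eq:rankone} give
\begin{equation}\label{eq:euler}
\partial_nE_j=\big(\varphi_j(n)-\varphi_j(n+1)\big)^2,
\qquad
\sum_{n\in\Lambda}\omega_n\,\partial_nE_j=E_j .
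\end{equation}
For $x,y\in\Lambda$, set
\[
\Jac_{x,y}(E_j,E_k)=\partial_xE_j\,\partial_yE_k-\partial_yE_j\,\partial_xE_k .
\]
The next lemma and its proof are adapted from \cite[Section 3.2]{AW}. We have inserted the function $W$, and we count solutions by hand.

\begin{lemma}\label{L:average}
Let $x\neq y$, and let $W(\lambda,\mu,\omega)\in[0,\infty]$ be a Borel function that depends on neither $\omega_x$ nor $\omega_y$. Then, with the convention $0\cdot\infty=0$,
\[
\mathbb E\sum_{j,k}W(E_j,E_k,\omega)\,|\Jac_{x,y}(E_j,E_k)|
\leqslant2\|\rho\|_\infty^2\;\mathbb E\int_{\mathbb R^2}W(\lambda,\mu,\omega)\,d\lambda\,d\mu .
\]
\end{lemma}

\begin{proof}
Freeze all the weights except $t=(\omega_x,\omega_y)$, whose density is at most $\|\rho\|_\infty^2$. Let $S_{j,k}$ be the open set of $t\in\mathbb R^2$ at which the spectrum is simple and $\Jac_{x,y}(E_j,E_k)\neq0$. The map $t\mapsto(E_j,E_k)$ is a local diffeomorphism on $S_{j,k}$, so a change of variables gives
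\[
\sum_{j,k}\int_{S_{j,k}}W(E_j,E_k)\,|\Jac_{x,y}(E_j,E_k)|\,dt
=\int_{\mathbb R^2}W(\lambda,\mu)\,\#Z(\lambda,\mu)\,d\lambda\,d\mu .
\]
Here $Z(\lambda,\mu)$ is the union over $j,k$ of the sets $\{t\in S_{j,k}:E_j=\lambda,\ E_k=\mu\}$. These sets are disjoint because the spectrum is simple on them. It remains to show that $Z=Z(\lambda,\mu)$ has at most two points.

The polynomials
\[
P(t)=\det(H_\omega(\Lambda)-\lambda),\qquad Q(t)=\det(H_\omega(\Lambda)-\mu)
\]
vanish on $Z$. Each weight multiplies a matrix of rank one in \eqref{eq:rankone}, so $P$ and $Q$ lie in the span of $1$, $\omega_x$, $\omega_y$ and $\omega_x\omega_y$. Hence some non-trivial linear combination $R$ of them is affine.

Suppose that $t_0\in Z$. At $t_0$ we have $\nabla P=\prod_{i\neq j}(E_i-\lambda)\,\nabla E_j$ and $\nabla Q=\prod_{i\neq k}(E_i-\mu)\,\nabla E_k$, and these two vectors are linearly independent. Therefore $\nabla R\neq0$, and $\{R=0\}$ is a line containing $Z$. For the same reason, $P$ and $Q$ cannot both vanish identically on this line. As their degrees are at most two, $\#Z\leqslant2$.
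\end{proof}

\section{Proof of Theorems \ref{T:dec} and \ref{T:main}}\label{S:proof}

We work under the hypotheses of Theorem~\ref{T:main}. The first lemma uses the classical passage from a chain with random springs to a chain with random masses (cf.\ \cite{Dyson}).

\begin{lemma}\label{L:dual}
Suppose that the spectrum is simple. For $E_j>0$, put
\[
u_j(n)=E_j^{-1/2}\,\omega_n\big(\varphi_j(n)-\varphi_j(n+1)\big).
\]
Then
\begin{equation}\label{eq:dual}
u_j(n-1)+u_j(n+1)=\Big(2-\frac{E_j}{\omega_n}\Big)u_j(n),
\qquad
\sum_{n\in\Lambda}\frac{u_j(n)^2}{\omega_n}=1 .
\end{equation}
Moreover, if $E_j\in J$ and $E_k\in J'$, then for every $x\in\Lambda$,
\begin{equation}\label{eq:jac}
|u_j(x)^2-u_k(x)^2|\lesssim\sum_{y\neq x}|\Jac_{x,y}(E_j,E_k)| .
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalue equation reads $u_j(n)-u_j(n-1)=E_j^{1/2}\varphi_j(n)$. Subtracting the same equation at $n+1$ gives the recurrence. By \eqref{eq:euler} we have $\partial_nE_j=E_ju_j(n)^2/\omega_n^2$. The second identity in \eqref{eq:euler} now gives the normalization, and also
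\[
\sum_{y\in\Lambda}\omega_y\Jac_{x,y}(E_j,E_k)
=E_k\,\partial_xE_j-E_j\,\partial_xE_k
=\frac{E_jE_k}{\omega_x^2}\big(u_j(x)^2-u_k(x)^2\big).
\]
The term $y=x$ is zero, so \eqref{eq:jac} follows.
\end{proof}

We next need to know that solutions at two different energies cannot have nearly the same squares. For $(\lambda,\mu)\in J\times J'$, set
\[
a_n=2-\lambda/\omega_n,\qquad b_n=2-\mu/\omega_n,
\]
so that $|a_n|,|b_n|\lesssim1$, and define
\begin{equation}\label{eq:d}
d_n(\lambda,\mu)=\min_{\substack{\varepsilon,\varepsilon'\in\{-1,1\}\\ \kappa\in\{0,4\}}}
\big|(a_n+\varepsilon b_n)(a_{n+1}+\varepsilon'b_{n+1})-\kappa\big| .
\end{equation}
For fixed $(\lambda,\mu)$, this random variable depends only on $\omega_n$ and $\omega_{n+1}$.

\begin{lemma}\label{L:main}
Let $(\lambda,\mu)\in J\times J'$ and $n\in\Lambda$.
\begin{enumerate}
\item If $u(x-1)+u(x+1)=a_xu(x)$ and $v(x-1)+v(x+1)=b_xv(x)$ for all $x\in\Lambda$, then
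\[
d_n(\lambda,\mu)^2\,\big(u(n)^2+u(n+1)^2\big)\lesssim\sum_{x=n-1}^{n+2}|u(x)^2-v(x)^2| .
\]
\item $\mathbb E\big[d_n(\lambda,\mu)^{-2/3}\big]\lesssim1$.
\end{enumerate}
\end{lemma}

We first derive the two theorems, and prove the lemma at the end of the section.

\begin{proof}[Proof of Theorem \ref{T:main}]
For $n\in\Lambda$, put
\[
B_n=\{n-1,n,\dots,n+10\},\qquad M_n=\{n,n+2,n+4,n+6,n+8\}.
\]
The five pairs $\{m,m+1\}$, $m\in M_n$, are disjoint. Given $x,y\in\Lambda$, we can therefore fix three distinct elements $m_1,m_2,m_3$ of $M_n$ whose pairs contain neither $x$ nor $y$. Then
\[
D_{n,x,y}=\max(d_{m_1},d_{m_2},d_{m_3})
\]
depends on neither $\omega_x$ nor $\omega_y$. We have $D_{n,x,y}^{-2}\leqslant(d_{m_1}d_{m_2}d_{m_3})^{-2/3}$, and for fixed $(\lambda,\mu)$ the three factors are independent. By Lemma~\ref{L:main}(2),
\begin{equation}\label{eq:moment}
\mathbb E\int_{J\times J'}D_{n,x,y}(\lambda,\mu)^{-2}\,d\lambda\,d\mu\lesssim|J|\,|J'| .
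\end{equation}
In particular, almost surely $D_{n,x,y}$ vanishes nowhere on $J\times J'$. Indeed, it is a Lipschitz function of $z=(\lambda,\mu)$. If it vanished at $z_0$, the integral in \eqref{eq:moment} would be at least a positive multiple of $\int_{J\times J'}|z-z_0|^{-2}\,dz=\infty$.

Now take $\omega\in[1/K,K]^\Lambda$ such that the spectrum is simple and no $D_{n,x,y}$ has a zero in $J\times J'$. Let $E_j\in J$ and $E_k\in J'$. Running the recurrence \eqref{eq:dual} backwards for at most eight steps, we get $u_j(n)^2\lesssim u_j(m)^2+u_j(m+1)^2$ for each $m\in M_n$. Hence Lemma~\ref{L:main}(1) and \eqref{eq:jac} give
\begin{align*}
u_j(n)^2\max_{m\in M_n}d_m(E_j,E_k)^2
&\lesssim\sum_{x\in B_n}|u_j(x)^2-u_k(x)^2|\\
&\lesssim\sum_{x\in B_n}\sum_{y\neq x}|\Jac_{x,y}(E_j,E_k)| .
\end{align*}
The maximum on the left is at least $D_{n,x,y}(E_j,E_k)^2>0$ for all $x,y$. Divide by it, sum over $n$ and use the normalization in \eqref{eq:dual}. The result is
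\begin{equation}\label{eq:one}
1\lesssim\sum_{n\in\Lambda}\sum_{x\in B_n}\sum_{y\neq x}
\frac{|\Jac_{x,y}(E_j,E_k)|}{D_{n,x,y}(E_j,E_k)^2}.
\end{equation}

Sum \eqref{eq:one} over all $j,k$ with $(E_j,E_k)\in J\times J'$ and take expectations. The left side becomes $\mathbb E[\mathcal N_\Lambda(J)\mathcal N_\Lambda(J')]$. On the right, apply Lemma~\ref{L:average} with $W=D_{n,x,y}^{-2}$ on $J\times J'$ and $W=0$ elsewhere. By \eqref{eq:moment}, each triple $(n,x,y)$ contributes $\lesssim|J||J'|$. There are at most $12|\Lambda|^2$ triples, which proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dec}]
Take $J=E+L^{-1}(-1,1)$, $J'=E'+L^{-1}(-1,1)$ and $\Lambda=\Lambda_l$. For all large $L$, Theorem~\ref{T:main} applies with a constant $K$ depending only on $E$, $E'$, $\alpha_0$, $\beta_0$ and $\|\rho\|_\infty$. The probability in \eqref{eq:dec} is at most
\begin{equation}\label{eq:sharp}
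\mathbb E\big[\mathcal N_\Lambda(J)\mathcal N_\Lambda(J')\big]\leqslant K^p(2l+1)^2(2/L)^2\leqslant36K^p(l/L)^2 .
\end{equation}
This gives \eqref{eq:dec}, even without the factor $e^{(\log L)^\beta}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:main}]
Relabel the sites so that $n=1$.

(1) Choose signs $s_x\in\{-1,1\}$ with $s_xu(x)v(x)\geqslant0$, and write $v(x)=s_xu(x)+r_x$. Then
\begin{equation}\label{eq:r}
r_x^2=\big(|u(x)|-|v(x)|\big)^2\leqslant|u(x)^2-v(x)^2| .
\end{equation}
Insert this expression for $v$ into its equations at the sites $1$ and $2$. Then eliminate $u(0)=a_1u(1)-u(2)$ and $u(3)=a_2u(2)-u(1)$. We obtain
\[
\begin{pmatrix}
s_0a_1-s_1b_1&s_2-s_0\\
s_1-s_3&s_3a_2-s_2b_2
\end{pmatrix}
\begin{pmatrix}u(1)\\u(2)\end{pmatrix}
=
\begin{pmatrix}b_1r_1-r_0-r_2\\b_2r_2-r_1-r_3\end{pmatrix}.
\]
The matrix $A$ on the left has entries of size $\lesssim1$, and
\[
s_0s_3\det A=(a_1-s_0s_1b_1)(a_2-s_2s_3b_2)-(1-s_0s_2)(1-s_1s_3).
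\]
The last product is $0$ or $4$, so $|\det A|\geqslant d_1$ by \eqref{eq:d}. Cramer's rule gives
\[
d_1^2\,\big(u(1)^2+u(2)^2\big)\lesssim r_0^2+r_1^2+r_2^2+r_3^2,
\]
and we conclude by \eqref{eq:r}.

(2) This is an elementary fractional moment bound, of the kind used in \cite{AM}. Fix $\varepsilon,\varepsilon',\kappa$ as in \eqref{eq:d}, and put $X=a_1+\varepsilon b_1$ and $Y=a_2+\varepsilon'b_2$. We have
\[
X=2+2\varepsilon-\frac{\lambda+\varepsilon\mu}{\omega_1},
\qquad|\lambda+\varepsilon\mu|\geqslant\frac1K .
\]
Thus $X$ is a monotone function of $\omega_1\in[1/K,K]$ whose derivative is at least $K^{-3}$ in modulus. So $X$ has a density bounded by $K^4$, and for every real $\tau$,
\[
\mathbb E|X-\tau|^{-2/3}\leqslant1+K^4\int_{-1}^1|s|^{-2/3}\,ds=1+6K^4 .
\]
The same holds for $Y$, which is independent of $X$. Integrating first over $Y$,
\[
\mathbb E|XY-\kappa|^{-2/3}
=\mathbb E\big[|X|^{-2/3}\,|Y-\kappa/X|^{-2/3}\big]\leqslant(1+6K^4)^2 .
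\]
Summing over the eight choices of $(\varepsilon,\varepsilon',\kappa)$ completes the proof.
\end{proof}

\section{Comment on weights close to zero}\label{S:lower}

In \cite[Section 4]{Trinh}, the estimate \eqref{eq:dec} is extended to weights in $[0,\beta_0]$ that have a bounded density and satisfy, for some $\eta>0$ and all small $t>0$,
\[
\mathbb P(\omega_n\leqslant t)\leqslant e^{-t^{-\eta}} .
\]
This case also follows from Theorem~\ref{T:main}, because the constant there is a power of $K$.

Let $L$ be large and take $K=(3\log L)^{1/\eta}$. The probability that $\omega_n<1/K$ for some $n\in\Lambda_l$ is at most $(2l+1)L^{-3}\leqslant(l/L)^2$. Conditionally on the complementary event, the weights in $\Lambda_l$ are i.i.d., with a density supported in $[1/K,K]$ and bounded by $2\|\rho\|_\infty\leqslant K$. Hence \eqref{eq:sharp} holds for the conditional law, and the probability in \eqref{eq:dec} is at most
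\[
\big(1+36\,(3\log L)^{p/\eta}\big)(l/L)^2 .
\]
For large $L$ this is less than $(l/L)^2e^{(\log L)^\beta}$, so Theorem~\ref{T:dec} holds for these weights as well.

\end{document}
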